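# SHORTEST CHISHOLM IDENTITIES IN $D$ DIMENSIONS

Claude

*Autonomous unpublished manuscript*

*Preface*

The Chisholm identities remove a summed Lorentz index from a product of Dirac matrices, or join two traces into one, using at most two terms. The compendium CORE [1] lists them for $D=4$. In $D$ dimensions it gives only the contractions across at most three matrices.

We present the trace identity, with explicit coefficients, for every dimension $D$ and any number $n$ of matrices. It has $O(n^{\lfloor (D-1)/4\rfloor})$ terms in fixed dimension and $O(1.755^n)$ terms in dimensional regularization.

We also prove lower bounds. The power of $n$ is optimal when $D\equiv0,3 \pmod 4$. In every dimension it is optimal among identities that cut the string into a bounded number of pieces. Identities of bounded length exist exactly for $D\le4$. In dimensional regularization the shortest contraction identity has exactly $n-1$ terms.

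The cases that remain open are listed in Section 6.

## 1. NOTATION AND DEFINITIONS

• The Dirac matrices obey $\{\gamma^\mu,\gamma^\nu\}=2g^{\mu\nu}$, with $g^\mu{}_\mu=D$. We write $\hat p=p_\mu\gamma^\mu$ and
$$S=\hat p_1\cdots\hat p_n,\qquad S_R=\hat p_n\cdots\hat p_1,\qquad k=\lfloor n/2\rfloor,\qquad r_0=n-2k .$$
The reversal $R$ is extended linearly. All relations below are multilinear, so the vectors may be complex and the signature plays no role.

• *Grades.* The part of $A$ spanned by antisymmetrized products of $r$ matrices is denoted by $\langle A\rangle_r$. On this part,
$$\gamma^\mu\langle A\rangle_r\gamma_\mu=(-1)^r(D-2r)\langle A\rangle_r,\qquad (\langle A\rangle_r)_R=(-1)^{r(r-1)/2}\langle A\rangle_r .\tag{1.1}$$
We work in the Clifford algebra. For odd $D$ an irreducible matrix representation is injective on the even part and on the odd part. Each of our relations has a single parity, so it holds for the matrices exactly when it holds in the algebra.

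• *Contraction and trace.* We study
$$C(S)=\gamma^\mu S\gamma_\mu,\qquad
V(S)=\langle S\rangle_{r_0}=\begin{cases}\gamma_\mu\,{\rm Tr}(\gamma^\mu S)/{\rm Tr}\,I,& n\text{ odd},\\ I\,{\rm Tr}\,S/{\rm Tr}\,I,& n\text{ even}.\end{cases}$$

• A *term* is a product
$$T=(p_{i_1}p_{j_1})\cdots(p_{i_s}p_{j_s})\;\hat p_{l_1}\cdots\hat p_{l_{n-2s}}$$
in which each vector occurs once. A term with $s=0$ is a *reordering*.

• *Length.* $L_V(n,D)$ is the least number of terms in an identity $V(S)=\sum_T c_TT$ that holds for all vectors, with coefficients independent of them. $L_C(n,D)$ is defined in the same way. In dimensional regularization the coefficients are rational in $D$, and the identity must hold for all large integers $D$.

• *Cuts.* The gap between positions $i$ and $i+1$ is *cut* by $T$ unless $\hat p_i$ and $\hat p_{i+1}$ are neighbours, in either order, in the string of $T$. The number of cut gaps is $b(T)$. Thus $b(S)=b(S_R)=0$.

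• *The sums $W_q$.* Let $n\ge3$ and $Z=\hat p_{n-2}\hat p_{n-1}\hat p_n$. For $P\subset\{1,\dots,n-2\}$, build a signed reordering $S_P$ as follows.

1. Start with $Z$ if $n-2\notin P$, and with $-Z_R$ if $n-2\in P$.
2. For $i=n-3,\dots,1$ in turn, multiply on the left by $\hat p_i$ if $i\notin P$, and on the right by $(-1)^{n-i}\hat p_i$ if $i\in P$.

Put
$$W_q=\sum_{|P|=q}S_P .$$
This sum has $\binom{n-2}{q}$ terms, and $W_0=S$. For $n=5$, writing only the labels,
$$W_1=(23451)-(13452)-(12543).$$

• The coefficient of $z^q$ in a power series $f$ is denoted by $[z^q]f$.

## 2. CHISHOLM IDENTITIES

### 2.1 *General Remarks*

For $D=4$ and odd $n$ the classical identities [1, 2] read
$$\gamma^\mu S\gamma_\mu=-2S_R,\qquad {\rm Tr}(A\gamma^\mu B)\,{\rm Tr}(\gamma_\mu S)=2\,{\rm Tr}\big(A(S+S_R)B\big).\tag{2.1}$$
For even $n$ the contraction has two terms and the trace has four [1, 3].

In $D$ dimensions a contraction identity with $n-1$ terms is known [4, 5]. For $V(S)$ with odd $n$, the following expansions are available.

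- The usual trace recursion gives $n!!$ terms.
- Nested commutators and anticommutators give at most $2^{n-1}$ reorderings. See [6], and [7], where such rewriting is called ungrading.
- Grade projections can be written as polynomials in the contraction [8]. Iterating the contraction identity then gives $O(n^{\lceil D/2\rceil-1})$ terms.

Our construction uses (1.1) and the standard inner and outer products [6]. The use of sign patterns with few minus signs follows Lee's decomposition of the elementary symmetric polynomials [9]. We know of no earlier lower bounds on $L_V$ or $L_C$.

### 2.2 *Main Properties*

**Theorem 1 (trace identity).** *Let $n=2k+1\ge3$, and let $t\ge0$ be an integer with $\min(n,D)\le4t+4$. Then*
$$V(S)=\sum_{q=0}^{t}c_q\,\big(W_q+(W_q)_R\big),\qquad
c_q=\frac{(-1)^q}{2^{2t+1}}\sum_{l\ge0}\binom{k+l-1}{l}\binom{2t+1}{t-q-2l},\tag{2.2}$$
*where binomials with negative lower index vanish. Consequently*
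$${\rm Tr}(A\gamma^\mu B)\,{\rm Tr}(\gamma_\mu S)={\rm Tr}\,I\;\sum_{q=0}^t c_q\,{\rm Tr}\big(A\,(W_q+(W_q)_R)\,B\big).\tag{2.3}$$

**Theorem 2 (fixed dimension).** *Fix $D\ge3$ and put $t=\lfloor(D-1)/4\rfloor$. The asymptotic bounds refer to $n\to\infty$.*

*(a) One has $L_V=O(n^t)$ and $L_V=\Omega(n^{\lfloor(D-3)/4\rfloor})$. In particular,*
$$L_V(n,D)=\Theta(n^t)\qquad\text{for }D\equiv0,3\pmod4 .$$

*(b) Every identity for $V(S)$ satisfies*
$$\sum_T\big(1+b(T)\big)^t\ge\binom kt .$$
*The order $n^t$ is therefore optimal, in every dimension, among identities with $b(T)$ bounded independently of $n$.*

*(c) For $D\ge7$ one has $L_C=\Theta(n)$.*

*(d) For $D\ge5$, an identity for $V(S)$ or $C(S)$ has $\Omega(\sqrt{n/\log n})$ terms. If it consists of reorderings, it has $\Omega(n/\log n)$ terms. Each of $L_V$ and $L_C$ is bounded in $n$ if and only if $D\le4$.*

**Theorem 3 (dimensional regularization).** *For $D\ge2n$, and also in dimensional regularization,*
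$$L_C=n-1\quad(n\ge3),\qquad\qquad 2^{\lfloor n/2\rfloor}\le L_V\le2\left(\frac4{3^{3/4}}\right)^{n}\quad(n\ge5).$$
*Here $4/3^{3/4}<1.755$.*

The upper bounds are proved in Section 3 and the lower bounds in Sections 4 and 5.

## 3. PRODUCTS AND TRACES IN $D$ DIMENSIONS

### 3.1 *Generating Relation*

The upper bounds follow from the relation
$$\sum_q z^qW_q=\sum_j(1-z)^j(1+z)^{n-2-j}\,\langle S\rangle_{n-2j}.\tag{3.1}$$

*Proof.* Write $\hat p_iA=(\partial_i^++\partial_i^-)A$, where $\partial_i^\pm$ changes the grade by $\pm1$. If $A$ has parity $(-1)^r$, then
$$(-1)^rA\hat p_i=(\partial_i^+-\partial_i^-)A,$$
as one checks on products of orthonormal basis vectors. Also
$$Z=\langle Z\rangle_3+\langle Z\rangle_1,\qquad -Z_R=\langle Z\rangle_3-\langle Z\rangle_1 .$$
The left side of (3.1) therefore equals
$$\prod_{i=1}^{n-3}\big[(1+z)\partial_i^++(1-z)\partial_i^-\big]\;\big[(1+z)\langle Z\rangle_3+(1-z)\langle Z\rangle_1\big].$$
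A contribution has grade $n-2j$ exactly when the second summand is chosen in $j$ of the $n-2$ brackets. It then carries the factor $(1-z)^j(1+z)^{n-2-j}$. At $z=0$ the whole expression is $S$. This gives (3.1). ∎

The coefficient of $z$ yields $W_1=\sum_r(r-2)\langle S\rangle_r$. Using (1.1), one recovers the known identity with $n-1$ terms:
$$C(S)=(-1)^n\big[(D-4)S-2W_1\big].\tag{3.2}$$

### 3.2 *Proof of the Trace Identity*

The coefficients in (2.2) can be written as
$$c_q=(-1)^q\,2^{-2t-1}\,[z^{t-q}]\frac{(1+z)^{2t+1}}{(1-z^2)^k}.$$
Consider the part of $S$ of grade $2i+1$, for which $j=k-i$. By hypothesis only $0\le i\le2t+1$ can occur. Replace $z$ by $-z$ in (3.1) and multiply the two series. This shows that $\sum_qc_qW_q$ contains this part with the factor
$$h_i=2^{-2t-1}\,[z^t]\,(1+z)^{2t+1-i}(1-z)^{i-1}.$$
By (1.1), adding the reversed expression multiplies $h_i$ by $1+(-1)^i$. All odd $i$ thus drop out.

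For $i=2,4,\dots,2t$, the polynomial $f(z)=(1+z)^{2t+1-i}(1-z)^{i-1}$ satisfies $z^{2t}f(1/z)=-f(z)$. Its middle coefficient vanishes, so $h_i=0$.

Finally,
$$h_0=2^{-2t-1}\sum_{q=0}^t\binom{2t+1}{q}=\frac12 .$$
The right side of (2.2) is therefore $\langle S\rangle_1$. Inserting it between $A$ and $B$ and taking the trace gives (2.3). ∎

For even $n$, write $S=\hat p_1S'$. Then
$$V(S)=\tfrac12\{\hat p_1,V(S')\},\tag{3.3}$$
which at most doubles the length.

With $t=\lfloor(D-1)/4\rfloor$, relations (2.2) and (3.3) give $L_V=O(n^t)$. A string $S_P$ can cut only gaps next to a position in $P$, so every term used has $b(T)\le2t+1$.

### 3.3 *Special Cases*

For $n=2k+1$ the first three cases of (2.2) are
$$\begin{aligned}
D\le4:&\quad V(S)=\tfrac12\,S+\text{reversed},\\
D\le8:&\quad V(S)=\tfrac18\,(3S-W_1)+\text{reversed},\\
D\le12:&\quad V(S)=\tfrac1{32}\,\big((k+10)S-5W_1+W_2\big)+\text{reversed}.
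\end{aligned}$$
The first line is the trace identity in (2.1). In dimensional regularization the three lines hold for $n\le3$, $n\le7$ and $n\le11$, respectively.

### 3.4 *Other Grades*

In (3.1) the index $j$ takes $\rho$ consecutive values, where $\rho\le k+1$ is the number of possible grades. Put $\alpha=\lceil\rho/2\rceil$ and $\beta=\lfloor\rho/2\rfloor$. Then *every linear combination of the parts $\langle S\rangle_r$ is a linear combination of*
$$W_0,\dots,W_{\alpha-1},\qquad (W_0)_R,\dots,(W_{\beta-1})_R .\tag{3.4}$$

Indeed, $[z^q](1-z)^j(1+z)^{n-2-j}$ is a Krawtchouk polynomial in $j$, with leading term $(-2j)^q/q!$. Reversal multiplies it by $(-1)^j$, up to an overall sign. The sums (3.4) thus produce all sequences $f(j)+(-1)^jg(j)$ with $\deg f<\alpha$ and $\deg g<\beta$. These sequences are the solutions of the linear recurrence with characteristic polynomial $(x-1)^\alpha(x+1)^\beta$. Any $\rho$ consecutive values of such a solution can be prescribed.

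For example, if $n$ is odd and $\min(n,D)\le6$, then
$$V(S)=\tfrac14(2S+S_R-W_1).$$

Since $\alpha-1\le n/4$, the number of reorderings in (3.4) is at most
$$2\sum_{q\le n/4}\binom nq\le2\sum_q\binom nq3^{\,n/4-q}=2\left(\frac4{3^{3/4}}\right)^n .$$
For $D\ge n$ the coefficients expressing a given $\langle S\rangle_r$ do not depend on $D$. Together with (3.2), this proves the upper bounds of Theorem 3.

**Table 3.1.** Number of terms for $\gamma_\mu{\rm Tr}(\gamma^\mu S)$ in dimensional regularization.

| $n$ | 5 | 7 | 9 | 11 | 13 | 15 |
|---|---|---|---|---|---|---|
| trace recursion | 15 | 105 | 945 | 10395 | 135135 | 2027025 |
| nested (anti)commutators | 16 | 64 | 256 | 1024 | 4096 | 16384 |
| expansion over (3.4) | 5 | 12 | 37 | 92 | 299 | 756 |
| lower bound | 4 | 8 | 16 | 32 | 64 | 128 |

## 4. LOWER BOUNDS IN FIXED DIMENSION

We turn an identity for $V(S)$ into a decomposition of a large unit matrix. Terms with few cuts give matrices of small rank. Terms with many cuts vanish, with high probability, when null vectors are inserted at random.

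### 4.1 *Test Vectors*

Let $u\ge0$ and $D\ge4u+3$. Take orthonormal vectors $e,f_1,f_1',\dots,f_{2u},f_{2u}'$, each of square $1$. Take also null vectors $e_\pm$ orthogonal to them, with $2(e_+e_-)=1$. Then $\Pi=\hat e_+\hat e_-$ is idempotent, and $\langle\Pi\rangle_0=\frac12$.

Choose bits $x_1,\dots,x_{n-1}$ and put $x_0=x_n=0$. Call position $i$

- *positive* if $(x_{i-1},x_i)=(0,1)$,
- *negative* if $(x_{i-1},x_i)=(1,0)$,
- *neutral* otherwise.

Positive and negative positions alternate, beginning with a positive one and ending with a negative one.

Let $\mathcal F$ be the set of those pairs $\{2a-1,2a\}$, $1\le a\le k$, in which both positions are neutral. For $E\subset\mathcal F$ with $|E|\le2u$, substitute

- $e_+$ at the positive positions and $e_-$ at the negative ones,
- $(f_l,f_l')$ in the $l$-th pair of $E$,
- $e$ everywhere else.

For an expression $A$ evaluated on these vectors, define
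$$\Gamma_E=\hat e^{\,n}\prod_{l\le|E|}\hat f_l\hat f_l',\qquad \phi_E(A)=\langle\Gamma_E^{-1}A\rangle_0 .$$
Thus $\phi_E$ extracts the coefficient of $\Gamma_E$, which has grade $r_0+2|E|$.

Each pair of $\mathcal F$ contributes either $I$ or $\hat f_l\hat f_l'$ to $S$, and this factor commutes with all the others. Hence $S=\pm\Gamma_E\Pi$, with a sign independent of $E$. If all bits are zero, $\Pi$ is replaced by $I$. It follows that
$$\phi_E(\langle S\rangle_r)=\kappa\,\delta_{r,\;r_0+2|E|},\tag{4.1}$$
where $\kappa\ne0$ does not depend on $E$.

### 4.2 *Rank of a Term*

For fixed bits, associate with $A$ the matrix
$$M_A(E_1,E_2)=\phi_{E_1\triangle E_2}(A),\qquad E_1,E_2\subset\mathcal F,\quad|E_1|=|E_2|=u,$$
where $\triangle$ is the symmetric difference. By (4.1), $M_{V(S)}$ is $\kappa$ times the unit matrix of size $\binom{|\mathcal F|}u$.

For every term $T$,
$${\rm rank}\,M_T\le\big(1+b(T)\big)^u .\tag{4.2}$$

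*Proof.* Let $\mathcal B\subset\mathcal F$ consist of the pairs whose inner gap is cut by $T$. Then $|\mathcal B|\le b(T)$.

A pair $a\in\mathcal F\setminus\mathcal B$ occupies neighbouring places in the string of $T$. If $a\notin E$, it contributes $I$. If $a\in E$, it contributes $\sigma_a\hat f_l\hat f_l'$, where $\sigma_a=\pm1$ records its order in $T$. This factor commutes with the rest of $T$ and cancels against $\Gamma_E^{-1}$, leaving $\sigma_a$. Relabelling the planes $(f_l,f_l')$ does not change a scalar part. Therefore
$$\phi_E(T)=\phi_{E\cap\mathcal B}(T)\prod_{a\in E\setminus\mathcal B}\sigma_a .$$

For $E=E_1\triangle E_2$ the last product is a sign depending on $E_1$ times a sign depending on $E_2$. Rows with the same $E_1\cap\mathcal B$ are thus proportional. There are at most $(1+b(T))^u$ such intersections. ∎

An identity $V(S)=\sum c_TT$ consequently implies, for every choice of bits,
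$$\binom{|\mathcal F|}u\le\sum_{T:\;M_T\ne0}\big(1+b(T)\big)^u .\tag{4.3}$$

If all bits are zero, then $|\mathcal F|=k$ and the vectors $e_\pm$ are not used. In that case $D\ge4u+1$ suffices. Taking $u=t$ proves Theorem 2(b).

### 4.3 *Random Null Vectors*

Now let the bits be independent and uniform. For every term $T$,
$${\rm Prob}(M_T\ne0)\le(15/16)^{\,b(T)/24-1}.\tag{4.4}$$

*Proof.* Call $\{i,j\}$ a *link* of $T$ in either of two cases:

1. $(p_ip_j)$ is one of its scalar products;
2. $\hat p_i$ and $\hat p_j$ are neighbours in its string, and $|i-j|\ge2$.

Suppose $T$ has $s$ scalar products and $b$ cuts. Its string has at least $n-2s-1$ neighbouring pairs, of which $n-1-b$ have consecutive labels. So there are at least $s+\max(b-2s,0)\ge b/2$ links. Each position belongs to at most two links.

Discard the links containing position $1$ or $n$. There are at most four. To each remaining link attach an event that makes $T$ vanish for every $E$.

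- In case 1, with $i<j$, the event is that $i$ is positive and $j$ is neutral. Then $(p_ip_j)=0$. The probability is $1/8$.
- In case 2 the event is that both positions are positive. Then the string contains $\hat e_+^{\,2}=0$. The probability is $1/16$.

Each event depends only on $x_{i-1},x_i,x_{j-1},x_j$. Select links one at a time, each time discarding all links that contain a position within distance one of $i$ or $j$. A step removes at most twelve links, including the selected one. At least $(b/2-4)/12\ge b/24-1$ links are thus selected. Their events depend on disjoint sets of bits and are independent. This gives (4.4). ∎

Let $n>2u$. Any $n-1$ of the sums $x_{i-1}+x_i \pmod 2$ are independent and uniform. So any $u$ given pairs lie in $\mathcal F$ with probability $4^{-u}$. Averaging (4.3) and using (4.4), one gets
$$L_V(n,D)\ge\frac{1}{4^u\Lambda_u}\binom ku,\qquad
\Lambda_u=\sup_{b\ge0}\,(1+b)^u(15/16)^{\,b/24-1}<\infty .\tag{4.5}$$
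The choice $u=\lfloor(D-3)/4\rfloor$ completes the proof of Theorem 2(a).

For the contraction take $u=1$ and $D\ge7$. By (1.1) and (4.1),
$$M_{C(S)}(E_1,E_2)=(-1)^n\kappa\,\big(D-2r_0-8+8\,\delta_{E_1E_2}\big).$$
This matrix has rank at least $|\mathcal F|-1$. The same average gives $L_C\ge(k/4-1)/\Lambda_1$. With (3.2), this proves Theorem 2(c).

### 4.4 *Five and Six Dimensions*

The following argument needs only $D\ge5$. Consider an identity for $V(S)$ or $C(S)$ with $L$ terms.

Choose positions $i_1<j_1<\dots<i_h<j_h$, no two of which are joined by a scalar product in any term. If all terms are reorderings, one can take $h=k$. In general the scalar products form a graph of maximum degree at most $L$, so a greedy choice allows $h=\lfloor n/(2L+2)\rfloor$. We claim that
$$(L+1)\log_2(n^2+1)\ge h.\tag{4.6}$$

*Proof.* Let $\pi_T(i)$ be the place of $\hat p_i$ in the string of $T$, or zero if $p_i$ occurs in a scalar product. For $X\subset\{1,\dots,h\}$ put
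$$w_T(X)=\sum_{a\in X}\big(\pi_T(j_a)-\pi_T(i_a)\big).$$
Each $w_T(X)$, and also $|X|$, takes at most $n^2+1$ values.

If (4.6) fails, two different subsets agree in all these $L+1$ quantities. Removing their intersection gives disjoint nonempty sets $X,Y$ with $w_T(X)=w_T(Y)$ for every $T$.

Take null pairs $e_\pm$ and $e'_\pm$ in orthogonal planes, normalized as before, and a unit vector $e$ orthogonal to both planes. Substitute $(e_+,e_-)$ at $(i_a,j_a)$ for $a\in X$. Substitute $(e_+',e_-')$ there for $a\in Y$, and $e$ elsewhere. Write
$$\Pi=\hat e_+\hat e_-=\tfrac12(I+\omega),\qquad\Pi'=\hat e_+'\hat e_-'=\tfrac12(I+\omega').$$
Here $\omega$ and $\omega'$ have grade two and square $I$. They commute with each other and with $\hat e$. One has $S=\pm\hat e^{\,n}\Pi\Pi'$.

Suppose a term $T$ is nonzero on these vectors. All the null vectors then lie in its string, since their partners in scalar products would be $e$. Moreover $e_+$ and $e_-$ must alternate in the string. If $e_+$ comes first, their product is $\Pi$ and $w_T(X)>0$. Otherwise their product is $I-\Pi$ and $w_T(X)<0$. The same holds for $Y$.

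Since $w_T(X)=w_T(Y)$, every term is a multiple of
$$\hat e^{\,n}\Pi\Pi'\qquad\text{or}\qquad\hat e^{\,n}(I-\Pi)(I-\Pi').$$
Both are annihilated by $Q=\Pi(I-\Pi')\ne0$.

On the other hand, put $D'=D-2r_0$. Then
$$V(S)=\pm\tfrac14\hat e^{\,n},\qquad
C(S)=\pm\tfrac14\hat e^{\,n}\big[D'+(D'-4)(\omega+\omega')+(D'-8)\omega\omega'\big].$$
As $\omega Q=Q$ and $\omega'Q=-Q$, one finds $V(S)Q=\pm\frac14\hat e^{\,n}Q$ and $C(S)Q=\pm2\hat e^{\,n}Q$. Neither is zero, which is a contradiction. ∎

The two choices of $h$ in (4.6) give the two lower bounds in Theorem 2(d). Conversely, for $D\le4$, relations (2.2) and (3.3) give $L_V\le4$. The bound $L_C\le2$ is classical for $D=4$ and follows from (3.4) for $D\le3$. This completes the proof of Theorem 2.

## 5. LOWER BOUNDS IN DIMENSIONAL REGULARIZATION

### 5.1 *Reduction to Matchings*

It is enough to treat integers $D\ge2n$, since an identity rational in $D$ can be specialized to a large integer.

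Let $m$ be a *matching*, that is, a set of disjoint pairs of positions. Substitute orthonormal vectors, giving two positions the same vector exactly when they form a pair of $m$. Then $S$ is invertible and has grade $n-2|m|$.

Let $m_T$ be the set of scalar products of a term $T$. Say that $T$ *inverts* a pair $i<j$ if $\hat p_j$ precedes $\hat p_i$ in its string. Define
$$\chi_T(m)=\begin{cases}(-1)^{\#\{\text{pairs of }m\text{ inverted by }T\}},&m_T\subset m,\\0,&\text{otherwise}.\end{cases}$$

Different basis vectors anticommute and equal ones commute. Hence $T$ evaluates to $\eta_T\chi_T(m)S$. Here $\eta_T$ is the sign of the permutation obtained by writing the scalar pairs, each in increasing order, before the string. It does not depend on $m$.

Absorb $\eta_T$ into the coefficients, and in the case of $C(S)$ divide by $4(-1)^n$. For all matchings $m$, the two kinds of identity then give
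$$\sum_Tc_T\chi_T(m)=\delta_{|m|,k}\qquad\text{for }V(S),\tag{5.1}$$
$$\sum_Tc_T\chi_T(m)=\lambda+|m|\qquad\text{for }C(S),\tag{5.2}$$
where $\lambda=(D-2n)/4\ge0$.

### 5.2 *The Trace*

Fix a matching $m_*$ with $k$ pairs and restrict (5.1) to its subsets. These form the group $\mathbb Z_2^k$. The right side is a delta function, so all its $2^k$ Fourier coefficients are nonzero.

A term with $s$ scalar products restricts to zero unless $m_T\subset m_*$. In that case it has $2^s$ nonzero Fourier coefficients. Thus
$$2^k\le\sum_{T:\;m_T\subset m_*}2^{|m_T|}.\tag{5.3}$$

Choose $m_*$ uniformly at random. The probability that it contains $s$ given disjoint pairs is
$$\frac1{n(n-2)\cdots(n-2s+2)}\quad(n\text{ odd}),\qquad\frac1{(n-1)(n-3)\cdots(n-2s+1)}\quad(n\text{ even}).$$
For $n\ge5$ it is at most $2^{-s}$. Averaging (5.3) gives $L_V\ge2^k$.

### 5.3 *The Contraction*

We prove by induction on $n$ that any relation (5.2) with $\lambda\ge0$ has at least $n-1$ terms. This is clear for $n=1,2$. Let $n\ge3$, and denote the left side by $G(m)$.

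Fix a pair $a$, and let $m$ run over the matchings of the other $n-2$ positions. One has
$$G(m)=\lambda+|m|,\tag{5.4}$$
$$\tfrac12\big[G(m)+G(m\cup\{a\})\big]=\lambda+\tfrac12+|m|,\tag{5.5}$$
$$G(m)-G(m\cup\{a\})=-1.\tag{5.6}$$

The contribution of a term $T$ is shown below. Here $T'$ is obtained by deleting the two positions of $a$.

| role of $a$ in $T$ | $\chi_T(m)$ | $\chi_T(m\cup\{a\})$ |
|---|---|---|
| in the string, not inverted | $\chi_{T'}(m)$ | $\chi_{T'}(m)$ |
| in the string, inverted | $\chi_{T'}(m)$ | $-\chi_{T'}(m)$ |
| a scalar product | $0$ | $\chi_{T'}(m)$ |
| meets a different scalar product | $0$ | $0$ |

Thus (5.4) and (5.5) are relations of the form (5.2) on $n-2$ positions. If either loses two terms, the induction gives at least $(n-3)+2$ terms, as required. Also, by (5.6), every pair is inverted by some term or is a scalar product of some term.

• *Some term $T$ contains a scalar product $(p_ip_j)$.* Take $a=\{i,l\}$ with $l\ne i,j$. Then $T$ is lost in both (5.4) and (5.5). Another term either inverts $a$ and is lost in (5.5), or has $a$ as a scalar product and is lost in (5.4). One of the two relations therefore loses two terms.

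• *Some pair is inverted by two terms.* Both are lost in (5.5).

• *All terms are reorderings, and each pair is inverted by exactly one term.* If $T$ inverts $a$, relation (5.6) becomes $2c_T\chi_T(m)=-1$. The choice $m=\emptyset$ gives $c_T=-\frac12$. Choosing for $m$ a single pair then shows that $T$ inverts no pair disjoint from $a$.

In this last case the terms other than $S$ partition all pairs into pairwise intersecting families. Each family is a star or a triangle. Let $v$ be the number of positions left after removing a centre of each star. There are at least $n-v$ stars. The pairs among the remaining positions require at least
$$\tfrac13\binom v2=v-2+\tfrac16(v-3)(v-4)\ge v-2$$
triangles. So at least $n-2$ terms differ from $S$. This count is the elementary case, for pairs, of the Kneser–Lovász theorem [10].

All these terms have coefficient $-\frac12$, whereas $\sum_Tc_T=G(\emptyset)=\lambda\ge0$. The term $S$ must therefore occur as well, giving at least $n-1$ terms. This completes the proof of Theorem 3. ∎

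## 6. MISCELLANEA

• The bounds concern the number of terms as defined in Section 1. They do not cover expressions with $\varepsilon$-tensors, and they are not bounds on the running time of a complete trace calculation.

• For $D\ge9$ with $D\equiv1,2\pmod4$, the unrestricted length $L_V$ is only shown to lie between the orders $n^{t-1}$ and $n^t$. By Theorem 2(b), an identity with $o(n^t)$ terms would need terms with an unbounded number of cuts.

• For $D=5,6$ the least number of reorderings is determined up to a factor $\log n$. If scalar products are allowed, only the weaker bound of Theorem 2(d) is proved.

• In dimensional regularization $L_V$ grows exponentially. Its exact rate, between $\sqrt2$ and $4/3^{3/4}$, remains open.
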